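\documentclass[letterpaper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\pmax}{p_{\max}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\half}{\lfloor d/2\rfloor}

\title{The Additive Approximability of Vector Knapsack:\\
A Tight Bound in Every Dimension and Equivalence with $k$-SUM in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $d$-Knapsack one selects items of maximum total profit subject to $d$ capacity constraints. Approximation schemes for this problem guess the most profitable items and then pack the rest in polynomial time, sacrificing a few items. The number of sacrificed items governs the running time exponent. LP rounding sacrifices $d$ items [Frieze, Clarke '84], and this was recently lowered to $d-1$ [Bringmann, Kulik, W\k{e}grzycki '26].

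We show that the right number is $\half$. For every fixed $d$ and $\delta>0$, we approximate $d$-Knapsack in polynomial time with additive error $(\half+\delta)\pmax$, where $\pmax$ is the largest profit. We also determine exactly which multiples of $\pmax$ are achievable, assuming only $\mathsf{P}\ne\mathsf{NP}$. As a consequence, the leading term in the exponent of a $(1-\eps)$-approximation drops from $\frac{d-1}{2\eps}$ to $\frac{\half}{2\eps}$. For $d=3$ this is optimal in the fine-grained sense: 3-Knapsack is equivalent to $k$-SUM for $k=\lceil1/\eps\rceil-1$, up to a polynomial factor independent of $\eps$. Such an equivalence was previously known only for $d=2$.

These results rest on a general theorem about dynamic programming with several objectives. Given a graph with $d$ weight functions, we compute in polynomial time a family of paths such that every path is matched by a member of the family \emph{exactly} in at least half of the objectives, and up to a factor $1+\delta$ in the others. Such families were known to exist, but the known efficient algorithms guarantee exactness in only one objective.
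\end{abstract}

\section{Introduction}

An instance of $d$-dimensional Vector Knapsack, or \emph{$d$-Knapsack}, has a capacity vector $W\in\R^d_{\ge0}$ and $n$ items, where item $i$ has a profit $p(i)\ge0$ and a weight vector $w(i)\in\R^d_{\ge0}$. A set $S$ of items is feasible if its total weight $w(S)$ is at most $W$ in every coordinate. We seek a feasible set $\OPT$ of largest total profit. This is the general $0/1$ packing program with $d$ rows. We think of $d$ as fixed and write $\pmax$ for the largest profit of an item.

\paragraph{Approximation Schemes}
The classical $(1-\eps)$-approximation algorithms for $d$-Knapsack, due to Chandra, Hirschberg, and Wong~\cite{CHW76}, Frieze and Clarke~\cite{FC84}, and Caprara et al.~\cite{CKPP00}, run in time $n^{d/\eps\pm O(d)}$. Bringmann, Kulik, and W\k{e}grzycki~\cite{BKW26} recently obtained time $n^{(d-1)/(2\eps)+O(d)}$.

At the core of these schemes is an \emph{additive} approximation. If a polynomial-time algorithm loses at most $c\cdot\pmax$, then guessing the $c/\eps$ most profitable items of $\OPT$ makes this loss an $\eps$-fraction of the optimum. Rounding down a vertex of the LP relaxation gives $c=d$. The algorithm of~\cite{BKW26} achieves essentially $c=d-1$, and it halves the cost of guessing by meet in the middle.

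\paragraph{Lower Bounds}
For $d\ge2$ there is no fully polynomial approximation scheme unless $\mathsf{P}=\mathsf{NP}$~\cite{KS81,MC84}. A reduction of Kulik and Shachnai~\cite{KS10} shows that a $(1-\eps)$-approximation for 2-Knapsack solves $k$-SUM for $k=\lceil1/\eps\rceil-1$. A converse reduction is given in~\cite{BKW26}, so the two problems are equivalent up to a fixed polynomial factor. For large $d$, Doron-Arad, Kulik, and Manurangsi~\cite{DKM26} proved a lower bound of $n^{\tilde\Omega(d/\eps)}$ under the Exponential Time Hypothesis. Refutations of that hypothesis have since been announced~\cite{Ope26,Cla26}, and we do not use it.

Thus, for every $d\ge3$, both the best constant $c$ and the best exponent were open. Already for $d=3$ the exponent $1/\eps$ of~\cite{BKW26} is twice the barrier posed by $k$-SUM.

\subsection{Our Results}

We determine the constant $c$ for every $d$, and the exponent for $d=3$. Table~\ref{tab:results} gives a summary. All our algorithms are deterministic.

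\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c}
 & items lost & leading term of exponent & equivalence with $k$-SUM\\ \hline
\cite{FC84,CKPP00} & $d$ & $d/\eps$ & --\\
\cite{BKW26} & $d-1$ & $(d-1)/(2\eps)$ & $d=2$\\
this paper & $\half$ (optimal) & $\half/(2\eps)$ & $d=2,3$
\end{tabular}
\caption{Algorithms for $d$-Knapsack. The column ``items lost'' gives the additive error achieved in polynomial time, in units of $\pmax$ and up to an arbitrarily small constant.}
\label{tab:results}
\end{table}

\paragraph{Optimal Additive Approximation}
Our main result for $d$-Knapsack is that one item pays for two constraints.

\begin{theorem}\label{thm:additive}
For any $d\ge1$ and $\delta\in(0,1]$, a feasible solution of $d$-Knapsack with profit at least $p(\OPT)-(\half+\delta)\,\pmax$ can be computed in time $(n/\delta)^{O(d^7)}$. If $d$ is even, profit $p(\OPT)-\frac d2\,\pmax$ can be achieved in time $n^{O(d^7)}$.
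\end{theorem}

In particular, if all profits are $1$, we pack at least $|\OPT|-\half$ items. A simple reduction shows that every smaller error is out of reach.

\begin{theorem}\label{thm:hard}
Fix $d\ge1$ and $c\ge0$. Suppose that $c<\half$, or that $d$ is odd and $c=\half$. Unless $\mathsf{P}=\mathsf{NP}$, no polynomial-time algorithm for $d$-Knapsack guarantees profit $p(\OPT)-c\,\pmax$. In the first case this holds even if all profits are $1$.
\end{theorem}

Together, the two theorems classify every pair $(d,c)$.

\paragraph{A Faster Approximation Scheme}
The $k$-SUM problem asks whether $k$ out of $n$ given real numbers sum to zero. We reduce $d$-Knapsack to it with a smaller $k$ than the value $\lceil (d-1)/\eps\rceil-1$ of~\cite{BKW26}.

\begin{theorem}\label{thm:ksum}
Fix $d\ge2$ and $\eps\in(0,1)$, and let $k=\lceil\half/\eps\rceil-1$. If $k$-SUM can be solved in time $O(n^\alpha)$ for some $\alpha\ge1$, then $d$-Knapsack has a $(1-\eps)$-approximation in time $O(n^{\alpha+c_0d^7})$. Here $c_0$ is an absolute constant.
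\end{theorem}

Meet in the middle solves $k$-SUM in time $\tilde O(n^{\lceil k/2\rceil})$. Hence, unconditionally, $d$-Knapsack has a $(1-\eps)$-approximation in time
\[
 n^{\frac{\half}{2\eps}+O(d^7)} .
\]
This lowers the leading term of the exponent for every $d\ge3$, and halves it for odd $d$.

\paragraph{Equivalence of 3-Knapsack and \boldmath$k$-SUM}
For $d=3$, Theorem~\ref{thm:ksum} matches the reduction of Kulik and Shachnai, as stated in~\cite[Theorem~1.4]{BKW26}. That reduction applies to $d=3$ by leaving one dimension unused.

\begin{corollary}\label{cor:three}
Fix $\eps\in(0,1)$ and $\alpha\ge1$, and let $k=\lceil1/\eps\rceil-1$. If $(1-\eps)$-approximate 3-Knapsack is in time $O(n^\alpha)$, then so is $k$-SUM. If $k$-SUM is in time $O(n^\alpha)$, then $(1-\eps)$-approximate 3-Knapsack is in time $O(n^{\alpha+c_1})$ for an absolute constant $c_1$.
\end{corollary}

So a third constraint costs only a fixed polynomial factor, whatever the true complexity of $k$-SUM turns out to be. We do not determine the optimal exponent for $d\ge4$. We have also not optimized the term $O(d^7)$, which makes our scheme faster than that of~\cite{BKW26} only when $\eps$ is small in terms of $d$.

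\paragraph{Satisfying Half of the Constraints Exactly}
Rounding and dynamic programming can handle any fixed number of linear objectives approximately, and one of them exactly. Two prescribed objectives cannot both be handled exactly, since they can encode Subset Sum. The theorem behind our results says that \emph{half} of the objectives can be handled exactly, provided the algorithm may choose which half.

\begin{theorem}\label{thm:paths}
Given a directed graph of size $N$ with non-negative edge weights $w_1,\dots,w_d$, vertices $s$ and $z$, and $\delta\in(0,1]$, we can compute in time $(N/\delta)^{O(d^7)}$ a family $\cF$ of $s$--$z$ paths with the following property. For every $s$--$z$ path $S$ there is $P\in\cF$ such that
\begin{itemize}
\item $w_t(P)\le(1+\delta)\,w_t(S)$ for all $t\in[d]$, and
\item $w_t(P)\le w_t(S)$ for at least $\lceil d/2\rceil$ values of $t$.
\end{itemize}
\end{theorem}

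Bazgan, Herzel, Ruzika, Thielen, and Vanderpooten~\cite{BHRTV23} call such a family a \emph{quasi-$\lceil d/2\rceil$-exact approximation set}. They proved that these sets exist with polynomial size, and that $\lceil d/2\rceil$ cannot be increased. Their proof takes a dominating set in a majority tournament~\cite{ABKKW06} on exponentially many solutions, so it does not give an efficient algorithm. We are not aware of an earlier polynomial-time algorithm that guarantees two exact objectives for shortest paths or for Knapsack.

We prove more than Theorem~\ref{thm:paths}. For every rule prescribing which sets of objectives may serve as the exact ones, we either give a polynomial-time algorithm or show that exponentially many paths are needed (Theorem~\ref{thm:main}).

\subsection{Technical Overview}

\paragraph{From Paths to Knapsack}
Sets of items are paths in a graph with one step per item. Guess the heaviest item of $\OPT$ in each dimension, and force these items into the solution. Suppose we find a solution of nearly optimal profit that obeys half of the capacities, and exceeds each other capacity by at most the weight of the corresponding guessed item. Removing at most $\half$ guessed items then makes it feasible. The approximate guarantees can be built into the graph by standard rounding. What remains is the following task: given $d$ linear constraints that some path satisfies, find a path satisfying half of them.

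\paragraph{Splicing Two Paths}
Suppose that two paths $P$ and $Q$ both have weight $W$, up to a small error in each coordinate, and that they meet in a vertex. Exchanging their prefixes gives two paths of weights roughly $W-D$ and $W+D$, where $D$ is the difference of the prefix weights. If every coordinate of $D$ exceeds the error in absolute value, then every constraint is satisfied by one of the two new paths. So one of them satisfies half of the constraints. This symmetry is the source of the number $d/2$.

\paragraph{A Win-Win Argument}
To find such a pair, we reveal the weights in one dimension bit by bit, and keep only the rounded prefix weights that can still lead to a relevant path. As long as there are few of them, the dynamic program stays small and we can afford another bit. If this goes on to the last bit, the dimension is handled exactly. Otherwise, at some precision there are many different prefix weights, and this is the kind of variation that splicing needs.

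One pair of paths has to show such variation in all dimensions at once. However, looking more closely at the second dimension may eliminate the paths that provided the variation in the first. We therefore nest the $d$ searches in a tree of depth $d$, where every node has its own precision and becomes more precise whenever too few of its children survive. When no node can proceed, a random leaf gives a path that is unpredictable on many disjoint intervals in every inexact dimension. Two such paths meet at the ends of all these intervals with inverse polynomial probability. Exchanging a random subset of the pieces then changes all these dimensions substantially, by the Littlewood--Offord inequality. One of the two resulting paths eliminates a leaf, and the search continues.

\subsection{Further Related Work}

Papadimitriou and Yannakakis~\cite{PY00} initiated the systematic study of computing approximate Pareto sets. Herzel et al.~\cite{HBRTV21} characterized when these sets can be computed with one prescribed exact objective. Bazgan et al.~\cite{BHRTV23} showed that the gap oracle of~\cite{PY00} does not suffice in general to compute partially exact sets. Accordingly, our algorithm uses the structure of paths directly. Turning a slight violation of budgets into a small loss of profit is an established idea, used by Grandoni and Zenklusen~\cite{GZ10} and in~\cite{BKW26}. The notion of representative solutions, and the way Section~\ref{sec:ksum} combines them with $k$-SUM, are taken from~\cite{BKW26}.

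For odd $k$ and polynomially bounded integers, the exponent $\lceil k/2\rceil$ for $k$-SUM has recently been improved slightly; see~\cite{CIMY26}. Improvements of this size are absorbed by the constant $c_1$ in Corollary~\ref{cor:three}.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $(i,j]=\{i+1,\dots,j\}$, and we assume $n\ge2$ in running time bounds. As in~\cite{BKW26}, we work on the Real RAM. On rational inputs, the algorithms of Sections~\ref{sec:paths} and~\ref{sec:knapsack} also have polynomial bit complexity for fixed $d$ and $\delta$.

\paragraph{Layered Graphs}
A \emph{layered graph} with $n$ steps has vertex layers $V_0=\{s\},V_1,\dots,V_n=\{z\}$. The edges of step $j$ lead from $V_{j-1}$ to $V_j$, and parallel edges are allowed. A \emph{path} always leads from $s$ to $z$. We delete everything that lies on no path, and we assume that some path exists. We let $N\ge2$ be an upper bound on the number of edges, so $n\le N$ and there are at most $N+1$ vertices. For a path $P$, a function $f$ on the edges, and $J\subseteq[n]$, let $f(P,J)$ be the sum of $f$ over the edges of $P$ in the steps $J$. We write $f(P)=f(P,[n])$.

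\paragraph{Splices}
Let $X\subseteq\{0,\dots,n\}$ be a set of layers in which two paths $P$ and $Q$ visit the same vertex. The set $X\cup\{0,n\}$ cuts $[n]$ into intervals, which we call \emph{pieces}. Let $J$ be a union of pieces. Exchanging the edges of $P$ and $Q$ in the steps $J$ gives two paths $P'$ and $Q'$. We call them the \emph{splices along $J$}, with $|X|$ \emph{cuts}. Writing $D_t(J)=w_t(P,J)-w_t(Q,J)$, we have
\begin{equation}\label{eq:splice}
 w_t(P')=w_t(P)-D_t(J)\qquad\text{and}\qquad w_t(Q')=w_t(Q)+D_t(J).
\end{equation}

\paragraph{Tools}
We use two classical results. The Real RAM version of the first is from~\cite[Theorem~1.4 and Section~3.1]{FPS26}.

\begin{lemma}[Frank--Tardos~\cite{FT87}]\label{lem:ft}
Given $a\in\R^q$, one can compute in time $q^{O(1)}$ a vector $a'\in\mathbb{Z}^q$ with $O(q^3)$-bit entries such that $a\cdot x$ and $a'\cdot x$ have the same sign for all $x\in\{-1,0,1\}^q$.
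\end{lemma}

\begin{lemma}[Littlewood--Offord, Erd\H{o}s~\cite{Erd45}]\label{lem:lo}
Let $\theta>0$, and let $x_1,\dots,x_q$ be reals of which at least $L\ge1$ have absolute value at least $2\theta$. For a uniformly random $J\subseteq[q]$,
\[
 \Pr\Big[\,\Big|\sum_{j\in J}x_j\Big|<\theta\Big]\le\binom{L}{\lfloor L/2\rfloor}2^{-L}<\frac1{\sqrt L}.
\]
\end{lemma}

\section{Satisfying Half of the Constraints Exactly}\label{sec:paths}

Let $G$ be a layered graph with real edge weights $w_1,\dots,w_d$ of arbitrary sign, and let $\cT$ be a family of subsets of $[d]$.

\begin{definition}
A path $P$ \emph{beats} a path $S$ if there is $T\in\cT$ with $w_t(P)\le w_t(S)$ for all $t\in T$. The family $\cT$ is \emph{strong} if, for every $U\subseteq[d]$, at least one of $U$ and $[d]\setminus U$ contains a member of $\cT$.
\end{definition}

Our applications use the \emph{majority family}, which consists of all sets of size $\lceil d/2\rceil$ and is strong. The strong family $\{\{1\}\}$ corresponds to the familiar case of one exact objective.

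\begin{theorem}\label{thm:main}
If $\cT$ is strong, then we can compute in time $N^{O(d^6)}$ a family $\cF$ of paths such that every path is beaten by a member of $\cF$. If $\cT$ is not strong, then for every $n$ there is an instance with $2n$ edges and $2^n$ paths in which no path beats another.
\end{theorem}

The second statement follows as in~\cite{BHRTV23}. If $\cT$ is not strong, there is a set $U$ such that every member of $\cT$ meets both $U$ and $[d]\setminus U$. Give each step $j$ two parallel edges, with values $a=0$ and $a=2^j$. Let $w_t=a$ for $t\in U$ and $w_t=-a$ otherwise. If $P$ beats $S$, then $a(P)=a(S)$, and hence $P=S$.

From now on $\cT$ is strong. Section~\ref{sec:tree} describes our data structure and Section~\ref{sec:algo} the algorithm. The proof of the key lemma is deferred to Section~\ref{sec:splicing}. Section~\ref{sec:soft} adds the approximate guarantees.

\subsection{The Cell Tree}\label{sec:tree}

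\paragraph{Rounding}
Apply Lemma~\ref{lem:ft} to each $w_t$, viewed as a vector indexed by the edges. This preserves all comparisons between two paths. So does adding a constant to all edges, since every path has $n$ edges. We may therefore assume that all weights lie in $\{0,\dots,2^\beta-1\}$ with $\beta=O(N^3)$.

For a \emph{precision} $h\in\{0,\dots,\beta\}$, let $w_t^h(e)=\lfloor w_t(e)/2^h\rfloor$ and $\eta(h)=n(2^h-1)$. Note that $w_t^\beta=0$, $w_t^0=w_t$, and $\eta(0)=0$. For every path $P$ and $J\subseteq[n]$,
\begin{align}
 0\le w_t(P,J)-2^h\,w_t^h(P,J)&\le\eta(h),\label{eq:error}\\
 w_t^{h-1}(P,J)-2\,w_t^h(P,J)&\in\{0,\dots,n\}\qquad\text{if }h\ge1.\label{eq:nextbit}
\end{align}
We fix the parameters
\[
 L=d^2,\qquad \Sigma=(2N)^{2dL},\qquad A=50\,dL\,N^2\,\Sigma^2,\qquad B=2d\,(NA)^L .
\]
Thus $B=N^{O(d^5)}$.

\paragraph{Nodes and Cells}
We maintain a growing family $\cF$ of paths, and call a path \emph{beaten} if a member of $\cF$ beats it. We also maintain a tree with levels $1,\dots,d+1$. The nodes on level $d+1$ are the leaves, and the others are inner nodes. Every node $v$ has a \emph{cell} $C_v$, which is a set of paths. The root is on level $1$, and its cell contains all paths.

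An inner node $v$ on level $t$ is responsible for dimension $t$. It stores a precision $h_v$ and sets of integers $Y_{v,1},\dots,Y_{v,n}$, each of size at most $(n+1)B$. Let
\[
 C_v^*=\big\{P\in C_v \;\big|\; w_t^{h_v}(P,[j])\in Y_{v,j}\text{ for all }j\in[n]\big\}.
\]
The node $v$ has one child for every triple $(j,y,y')$ with $j\in[n]$, $y\in Y_{v,j}$, and $y'\in Y_{v,n}$. We call $j$ the \emph{index} of this child. Its cell is
\[
 \big\{P\in C_v^*\;\big|\; w_t^{h_v}(P,[j])=y\text{ and }w_t^{h_v}(P)=y'\big\}.
\]
For each fixed $j$, the cells of the children with index $j$ partition $C_v^*$. Whenever an inner node $v$ is created, we set $h_v=\beta$ and $Y_{v,j}=\{0\}$ for all $j$, so that $C_v^*=C_v$, and we create its children recursively.

Consider a leaf $u$ and $t\in[d]$. Let $v$ be the ancestor of $u$ on level $t$, and let $(j,y,y')$ be the child of $v$ that leads to $u$. Define $h_t(u)=h_v$ and $\lambda_t(u)=2^{h_v}y'$. By~\eqref{eq:error},
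\begin{equation}\label{eq:box}
 \lambda_t(u)\le w_t(S)\le\lambda_t(u)+\eta(h_t(u))\qquad\text{for all }S\in C_u .
\end{equation}

\paragraph{Dead and Alive Nodes}
A path $F$ \emph{kills} a leaf $u$ if there is $T\in\cT$ with $w_t(F)\le\lambda_t(u)$ for all $t\in T$. A leaf is \emph{dead} if its cell is empty or a member of $\cF$ kills it. An inner node is \emph{dead} if, for some $j$, all its children with index $j$ are dead. All other nodes are \emph{alive}. For an alive inner node $v$, let $Y^+_{v,j}$ be the nonempty set of all $y$ such that some child $(j,y,y')$ of $v$ is alive.

\paragraph{Refinement}
An inner node $v$ is \emph{refinable} if it is alive, $h_v>0$, and $|Y^+_{v,j}|<B$ for all $j$. To \emph{refine} it, we set
\[
 h_v\gets h_v-1\qquad\text{and}\qquad Y_{v,j}\gets\{2y+r\mid y\in Y^+_{v,j},\ 0\le r\le n\}\quad\text{for all }j\in[n].
\]
We then delete all descendants of $v$ and create its new children. The bound $|Y_{v,j}|\le(n+1)B$ is maintained.

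\begin{lemma}\label{lem:invariant}
After any sequence of refinements and insertions into $\cF$, the following hold.
\begin{enumerate}
\item[(a)] For every inner node $v$, all paths in $C_v\setminus C_v^*$ are beaten.
\item[(b)] For every dead node $v$, all paths in $C_v$ are beaten.
\end{enumerate}
\end{lemma}
\begin{proof}
First, (a) implies (b), by induction from the leaves upwards. For a leaf, (b) follows from the lower bound in~\eqref{eq:box}. For a dead inner node $v$, the set $C_v^*$ is covered by the cells of dead children, and (a) takes care of the rest of $C_v$.

Property (a) holds for newly created nodes and is preserved by insertions. Consider a refinement of a node $v$ on level $t$, with old precision $h$, and let $S\in C_v$ be unbeaten. By (a), $S$ lies in the old set $C_v^*$. So for every $j$ it lies in the cell of a child with index $j$, and this child is alive by (b). Hence $w_t^h(S,[j])\in Y^+_{v,j}$. By~\eqref{eq:nextbit}, $w_t^{h-1}(S,[j])$ belongs to the new set $Y_{v,j}$. Thus $S$ lies in the new set $C_v^*$.
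\end{proof}

\subsection{The Algorithm}\label{sec:algo}

The next lemma provides progress when no refinement is possible.

\begin{lemma}[Splicing Lemma]\label{lem:splicing}
Suppose that the root is alive and no node is refinable. For every alive leaf $u$, fix an arbitrary path $P_u\in C_u$. Then there are alive leaves $u,u'$, not necessarily distinct, such that some splice of $P_u$ and $P_{u'}$ with at most $2dL$ cuts kills $u$ or $u'$.
\end{lemma}

The algorithm starts with $\cF=\emptyset$ and a newly created root. While the root is alive, it performs one of two steps.
\begin{enumerate}
\item If some node is refinable, refine it.
\item Otherwise, pick a path $P_u\in C_u$ for every alive leaf $u$. Enumerate all splices of two such paths with at most $2dL$ cuts, and insert into $\cF$ one that kills an alive leaf.
\end{enumerate}
When the root is dead, it returns $\cF$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Lemma~\ref{lem:splicing}]
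Step 2 always succeeds by Lemma~\ref{lem:splicing}. On termination, every path is beaten by Lemma~\ref{lem:invariant}(b). It remains to bound the running time.

At any moment a node has at most $\Gamma=n(n+1)^2B^2$ children, and each node is refined at most $\beta$ times. Hence at most $((\beta+1)\Gamma)^{t-1}$ nodes are ever created on level $t$, and $N^{O(d^6)}$ in total. The cell of a leaf and its values $\lambda_t$ do not change while it exists, so a dead leaf stays dead. Every iteration refines a node or kills an alive leaf. Thus there are $N^{O(d^6)}$ iterations, and $|\cF|\le N^{O(d^6)}$.

We represent each cell $C_v$ as the set of paths of a layered graph $G_v$ whose edges are copies of edges of $G$. To build the graph of a child $(j,y,y')$, pair every vertex of $G_v$ in layer $i$ with every value in $Y_{v,i}$, using the value $0$ in layer $0$. Keep the edges along which the value increases by the rounded weight of the edge. Finally, keep only the value $y$ in layer $j$ and the value $y'$ in layer $n$. This multiplies the size by at most $(n+1)B$. So all these graphs have size $N^{O(d^6)}$, and a graph search finds a path in a cell or reports that it is empty.

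Which nodes are alive can be recomputed bottom-up in each iteration. Step 2 examines $N^{O(dL)}$ splices for each pair of leaves. Hence each iteration takes time $N^{O(d^6)}$.
\end{proof}

\subsection{Proof of the Splicing Lemma}\label{sec:splicing}

The tree is fixed throughout this proof, and randomness is used only to show existence.

\paragraph{A Random Leaf}
Let $v$ be an alive inner node. If $h_v=0$, select one alive child of $v$. If $h_v>0$, then $|Y^+_{v,j_v}|\ge B$ for some $j_v$, because $v$ is not refinable. In this case, select $B$ alive children $(j_v,y,y')$ with pairwise distinct values $y$. Starting from the root, repeatedly move to a uniformly random selected child. This gives a random alive leaf $u$ and a random path $P=P_u$. Let $v_t$ be the node visited on level $t$.

Let $v$ be a node on level $t\le d$ that is visited with positive probability, and let $K\subseteq[n]$ be an interval. An integer $x$ is \emph{popular} for $(v,K)$ if
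\[
 \Pr\big[w_t^{h_v}(P,K)=x\;\big|\;v_t=v\big]>1/A .
\]
There are at most $A$ such integers. The interval $K$ is \emph{$t$-rare} for the leaf $u$ if $w_t^{h_t(u)}(P_u,K)$ is not popular for $(v_t,K)$. The empty interval is never $t$-rare. We call $u$ \emph{rich} if it has $L$ pairwise disjoint $t$-rare intervals for every $t$ with $h_t(u)>0$.

\begin{claim}\label{clm:rich}
The random leaf is rich with probability at least $1/2$.
\end{claim}
\begin{proof}
Fix $t$ and condition on $v_t=v$, where $h_v>0$. Write $j=j_v$. Then $w_t^{h_v}(P,[j])$ is uniformly distributed on a set of $B$ integers. We count the values that it can take if $u$ does not have $L$ disjoint $t$-rare intervals.

Set $a_0=0$. As long as possible, let $a_i$ be the smallest index in $(a_{i-1},j]$ such that $(a_{i-1},a_i]$ is $t$-rare. This produces $a_1<\dots<a_r$ with $r\le L-1$. None of the $r+1$ intervals
\[
 (a_0,a_1-1],\quad\dots,\quad(a_{r-1},a_r-1],\quad(a_r,j]
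\]
is $t$-rare, and together with the steps $a_1,\dots,a_r$ they partition $[j]$. The edges of $P$ in the steps $a_1,\dots,a_r$ determine these intervals. So $w_t^{h_v}(P,[j])$ is determined by $r$ edges and by one popular value for each of the $r+1$ intervals. The number of possible values is therefore at most
\[
 \sum_{r=0}^{L-1}N^rA^{r+1}\le(NA)^L=\frac{B}{2d}.
\]
Thus the conditional probability of lacking $L$ disjoint $t$-rare intervals is at most $1/(2d)$. Averaging over $v$ and taking a union bound over $t$ proves the claim.
\end{proof}

\paragraph{Two Paths That Meet and Differ}
For every rich leaf $u$ and every $t$ with $h_t(u)>0$, fix $L$ disjoint $t$-rare intervals. The \emph{signature} of $u$ consists of $d$ lists. List $t$ is empty if $h_t(u)=0$. Otherwise it records, for each of the $L$ fixed intervals $(i,j]$, the vertices of $P_u$ in layers $i$ and $j$. These two vertices also identify the interval. There are at most $(1+(N+1)^{2L})^d\le\Sigma$ signatures. By Claim~\ref{clm:rich}, for some signature $\sigma$, the random leaf is rich with signature $\sigma$ with probability at least $1/(2\Sigma)$.

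For two leaves $u,u'$ we write $P=P_u$, $Q=P_{u'}$, $D_t(J)=w_t(P,J)-w_t(Q,J)$, and $g_t=\max\{h_t(u),h_t(u')\}$.

\begin{claim}\label{clm:pair}
There are leaves $u,u'$ with signature $\sigma$ such that $|D_t(K)|\ge2n^2\,2^{g_t}$ for every $t$ and every interval $K$ in list $t$ of $\sigma$.
\end{claim}
\begin{proof}
Draw $u$ and $u'$ independently. Both have signature $\sigma$ with probability at least $1/(4\Sigma^2)$. For an interval $K$ in list $t$, let $E_{t,K}$ be the event that both have signature $\sigma$ and $|D_t(K)|<2n^2\,2^{g_t}$.

We bound the probability that $E_{t,K}$ occurs with $h_t(u)\ge h_t(u')$. Condition on $u'$ and on the ancestor $v$ of $u$ on level $t$. If the event occurs, then $g_t=h_v$. By~\eqref{eq:error}, the integer $x=w_t^{h_v}(P,K)$ then satisfies
\[
 \big|x-2^{-h_v}w_t(Q,K)\big|<2n^2+n\le3n^2 .
\]
This confines $x$ to a fixed set of at most $6n^2$ integers. Moreover, $x$ is not popular for $(v,K)$, since $K$ is $t$-rare for every leaf with signature $\sigma$. As $u$ is independent of $u'$, each unpopular value has conditional probability at most $1/A$. So the probability in question is at most $6n^2/A$.

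By symmetry, $\Pr[E_{t,K}]\le12n^2/A$. There are at most $dL$ such events, and $12\,dL\,n^2/A<1/(4\Sigma^2)$ by the choice of $A$. Hence, with positive probability, both leaves have signature $\sigma$ and none of the events occurs.
\end{proof}

\paragraph{Choosing the Splice}
Fix $u,u'$ as in Claim~\ref{clm:pair}. Let $X$ consist of the end layers of all intervals in $\sigma$. Then $|X|\le2dL$, and $P$ and $Q$ visit the same vertex in every layer of $X$.

Consider a dimension $t$ with $g_t>0$. List $t$ of $\sigma$ has $L$ disjoint intervals, and each is a union of at most $n$ pieces. By Claim~\ref{clm:pair}, each of them contains a piece $K'$ with $|D_t(K')|\ge2n\,2^{g_t}$. Let $J$ be the union of a uniformly random set of pieces. By Lemma~\ref{lem:lo}, we have $|D_t(J)|<n2^{g_t}$ with probability less than $1/\sqrt L=1/d$. By a union bound, there is a union of pieces $J$ such that
\begin{equation}\label{eq:large}
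 |D_t(J)|\ge\eta(g_t)\qquad\text{for all }t\in[d].
\end{equation}
For dimensions with $g_t=0$ this holds trivially, as $\eta(0)=0$.

Let $P',Q'$ be the splices along $J$, and let $U=\{t\in[d]\mid D_t(J)\ge0\}$. Combining~\eqref{eq:splice}, \eqref{eq:box}, and~\eqref{eq:large} gives
\begin{align*}
 w_t(P')&\le\lambda_t(u)+\eta(h_t(u))-\eta(g_t)\le\lambda_t(u)&&\text{for }t\in U,\\
 w_t(Q')&\le\lambda_t(u')+\eta(h_t(u'))-\eta(g_t)\le\lambda_t(u')&&\text{for }t\notin U.
\end{align*}
Since $\cT$ is strong, $U$ or its complement contains a member of $\cT$. In the first case $P'$ kills $u$, and in the second case $Q'$ kills $u'$. This proves Lemma~\ref{lem:splicing}.\qed

\subsection{Adding Approximate Guarantees}\label{sec:soft}

Since Theorem~\ref{thm:main} applies to arbitrary layered graphs, approximate guarantees can be encoded in the graph itself.

\begin{lemma}\label{lem:soft}
Let $\cT$ be strong and $\delta\in(0,1]$. Suppose that $G$ carries $r\ge1$ further edge functions $f_1,\dots,f_r$, with given bounds $|f_i(e)|\le M_i$. In time $(N/\delta)^{O(rd^6)}$ we can compute a family $\cF$ of paths such that every path $S$ is beaten by some $P\in\cF$ that also satisfies
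\[
 |f_i(P)-f_i(S)|\le\delta M_i\qquad\text{for all }i\in[r].
\]
\end{lemma}
\begin{proof}
Let $a_i(e)=\lfloor nf_i(e)/(\delta M_i)\rfloor$, or $a_i(e)=0$ if $M_i=0$. These integers have absolute value $O(n/\delta)$ and can be found by comparisons. If $a_i(P)=a_i(S)$, then $|f_i(P)-f_i(S)|\le\delta M_i$, since each of the $n$ steps contributes a rounding error in $[0,\delta M_i/n]$.

The prefix sums of $a=(a_1,\dots,a_r)$ range over $(N/\delta)^{O(r)}$ vectors. For each possible total $\tau$, pair the vertices of $G$ with these vectors, to obtain a layered graph whose paths correspond to the paths $P$ of $G$ with $a(P)=\tau$. This graph has size $(N/\delta)^{O(r)}$. Apply Theorem~\ref{thm:main} to each such graph that has a path, and return the union of the results.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Let $n$ be the number of vertices. Add a loop of weight zero at $z$, and unfold the graph into a layered graph whose paths are the $s$--$z$ walks with $n$ edges. Every simple $s$--$z$ path is represented, after padding with loops. Enumerate all $(M_1,\dots,M_d)$ where $M_t$ is the weight of some edge in dimension $t$. For each choice, delete all edges with $w_t(e)>M_t$ for some $t$, and apply Lemma~\ref{lem:soft} with the majority family and $f_t=w_t$. Shorten each returned walk to a simple path, which increases no weight.

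Given $S$, consider the choice where each $M_t$ is the largest weight of an edge of $S$ in dimension $t$. Then $S$ survives the deletion and $\delta M_t\le\delta w_t(S)$. So both guarantees follow from Lemma~\ref{lem:soft}.
\end{proof}

\section{Optimal Additive Approximation for \boldmath$d$-Knapsack}\label{sec:knapsack}

\subsection{Representative Solutions}

The following lemma sharpens the representative solutions of~\cite{BKW26}, which lose $d-1$ items. It does not depend on the capacities, which will be important in Section~\ref{sec:ksum}.

\begin{lemma}[Representative Solutions]\label{lem:rep}
Given a set $I$ of at most $n$ items and $\delta\in(0,1]$, we can compute in time $(n/\delta)^{O(d^7)}$ a family $\cL$ of subsets of $I$, with $\emptyset\in\cL$, such that for every nonempty $S\subseteq I$ there is $R\in\cL$ with
\[
 w(R)\le w(S)\qquad\text{and}\qquad p(R)\ge p(S)-(\half+\delta)\cdot\max_{i\in S}p(i).
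\]
For even $d$, the same holds with $d/2$ in place of $\half+\delta$, in time $n^{O(d^7)}$.
\end{lemma}
\begin{proof}
Start with $\cL=\{\emptyset\}$, and enumerate all tuples $(i_0,i_1,\dots,i_d)\in I^{d+1}$. For each tuple let
\[
 I'=\{i\in I\mid p(i)\le p(i_0)\text{ and }w_t(i)\le w_t(i_t)\text{ for all }t\in[d]\},
\]
and skip the tuple unless $i_1,\dots,i_d\in I'$. Build a layered graph with one vertex per layer and one step per item $i\in I'$. This step has an edge carrying the weights and profit of $i$. Unless $i\in\{i_1,\dots,i_d\}$, it also has a parallel edge carrying zeros. The paths are thus the sets $P$ with $\{i_1,\dots,i_d\}\subseteq P\subseteq I'$.

Apply Lemma~\ref{lem:soft} with the majority family for $w_1,\dots,w_d$. As the further functions use $p,w_1,\dots,w_d$, with the bounds $p(i_0),w_1(i_1),\dots,w_d(i_d)$. For every returned set $P$ and every $U\subseteq[d]$, add $P\setminus\{i_t\mid t\in U\}$ to $\cL$. The total time is $(n/\delta)^{O(d^7)}$.

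Now fix a nonempty set $S$. Consider the tuple in which $i_0$ is a most profitable item of $S$, and $i_t$ is a heaviest item of $S$ in dimension $t$. Then $S$ is a path of the graph. So some returned set $P$ satisfies
\[
 p(P)\ge p(S)-\delta\,p(i_0),\qquad w_t(P)\le w_t(S)+w_t(i_t)\quad\text{for all }t\in[d],
\]
and the set $U=\{t\mid w_t(P)>w_t(S)\}$ has size at most $\half$. Let $R=P\setminus\{i_t\mid t\in U\}$. For $t\notin U$ we have $w_t(R)\le w_t(P)\le w_t(S)$. For $t\in U$ we have $w_t(R)\le w_t(P)-w_t(i_t)\le w_t(S)$, because $i_t\in P$. Every removed item has profit at most $p(i_0)$, so $p(R)\ge p(S)-(\half+\delta)\,p(i_0)$.

For even $d$, set $\delta=1$ and use the majority family for the $d+1$ objectives $w_1,\dots,w_d,-p$. Then $P$ is worse than $S$ in at most $d/2$ of these objectives. If $p(P)\ge p(S)$, then $|U|\le d/2$. Otherwise $|U|\le d/2-1$, and $p(P)\ge p(S)-p(i_0)$. In both cases $p(R)\ge p(S)-\frac d2\,p(i_0)$.
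\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
Apply Lemma~\ref{lem:rep} to all items and return the most profitable feasible set in $\cL$. The case $\OPT=\emptyset$ is trivial. Otherwise the representative of $S=\OPT$ is feasible and has the claimed profit.
\end{proof}

\subsection{A Matching Lower Bound}

We place $\half$ copies of the standard two-dimensional gadget~\cite{KS81,MC84,KS10} side by side.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Given positive integers $a_1,\dots,a_n,\tau,\ell$, it is $\mathsf{NP}$-hard to decide whether exactly $\ell$ of the numbers $a_i$ sum to $\tau$. Let $M=1+\tau+\sum_ia_i$. The gadget has $n$ items of profit $1$, with weights $(M+a_i,M-a_i)$, and capacities $(\ell M+\tau,\ell M-\tau)$. Adding the two constraints shows that a feasible set has at most $\ell$ items. A set of exactly $\ell$ items is feasible if and only if its numbers sum to $\tau$. So the optimum is $\ell$ for a yes-instance and at most $\ell-1$ for a no-instance.

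Take $m=\half$ copies of the gadget on disjoint pairs of dimensions, where each item has weight zero outside its pair. The optimum is $m\ell$ for a yes-instance and at most $m\ell-m$ for a no-instance. An algorithm with additive error $c<m$ distinguishes the two cases.

If $d$ is odd, we also use the last dimension. Give it capacity $\ell M+\tau$, and add $n$ items with weight $M+a_i$ in this dimension only and with profit $(M+a_i)/(2M)\le1$. By the choice of $M$, a subset of these items fills the capacity exactly if and only if we have a yes-instance. Let $\rho=(\ell M+\tau)/(2M)$. The optimum is now $m\ell+\rho$ for a yes-instance, and strictly less than $m\ell+\rho-m$ for a no-instance. Since $\pmax\le1$, additive error $m\,\pmax$ suffices to distinguish them.
\end{proof}

\section{Reduction to \boldmath$k$-SUM}\label{sec:ksum}

We now prove Theorem~\ref{thm:ksum}. The most profitable items are found with the following result, in which the constants hidden in $O(1)$ are absolute.

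\begin{lemma}[{\cite[Section~6.3]{BKW26}}]\label{lem:bkw}
Suppose that $k$-SUM can be solved in time $O(n^\alpha)$ for some $\alpha\ge1$. Consider a $d$-Knapsack instance and a profit threshold, where all numbers are integers in $\{0,\dots,\Delta\}$ and $\Delta\ge2$. In time $O_{k,d}\big(n^\alpha(n\log\Delta)^{d+O(1)}\big)$ one can find a feasible set of at most $k$ items whose profit reaches the threshold, or report that none exists.
\end{lemma}

\begin{corollary}\label{cor:small}
Under the same assumption, given a $d$-Knapsack instance with real numbers, a most profitable feasible set of at most $k$ items can be found in time $O_{k,d}(n^{\alpha+O(d)})$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:ft} to the vector of profits and, for each $t$, to the vector consisting of all weights and the capacity in dimension $t$. This yields non-negative integers with $O(n^3)$ bits. It preserves which sets are feasible, and which of any two sets is more profitable. A binary search over the threshold then needs $O(n^3)$ calls to Lemma~\ref{lem:bkw}.
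\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ksum}]
Let $m=\half$, so that $k=\lceil m/\eps\rceil-1\ge1$. Number the items so that $p(1)\ge\dots\ge p(n)$. For every $i\in[n]$ the algorithm does the following.
\begin{enumerate}
\item Compute a family $\cL_i$ by applying Lemma~\ref{lem:rep} to $\{i+1,\dots,n\}$ with $\delta=\eps$.
\item For every $R\in\cL_i$ with $w(i)+w(R)\le W$, use Corollary~\ref{cor:small} to find a most profitable set $H\subseteq\{1,\dots,i-1\}$ with $|H|\le k$ and $w(H)\le W-w(i)-w(R)$. Record $H\cup\{i\}\cup R$.
\end{enumerate}
It returns the best recorded set, or $\emptyset$ if there is none. Each recorded set is a union of three disjoint parts and is feasible. There are $(n/\eps)^{O(d^7)}$ pairs $(i,R)$, so the running time is $O_{d,\eps}(n^{\alpha+O(d^7)})$.

If $1\le|\OPT|\le k+1$, then taking $i$ to be the last item of $\OPT$ and $R=\emptyset$ records an optimal solution. The case $\OPT=\emptyset$ is trivial. Otherwise, write $\OPT=H^*\cup\{i\}\cup S$, where $H^*$ consists of the first $k$ items of $\OPT$, the item $i$ is the next one, and $S\ne\emptyset$ is the rest. Every item of $S$ has profit at most $p(\OPT)/(k+2)$. Since $k+2\ge m/\eps+1$, Lemma~\ref{lem:rep} provides $R\in\cL_i$ with $w(R)\le w(S)$ and
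\[
 p(R)\ge p(S)-\frac{m+\eps}{k+2}\,p(\OPT)\ge p(S)-\eps\,p(\OPT).
\]
For this pair $(i,R)$, the set $H^*$ is a candidate for $H$. So the algorithm records a set of profit at least $p(H^*)+p(i)+p(R)\ge(1-\eps)\,p(\OPT)$.
\end{proof}

\end{document}
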